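\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\title{A short proof of the Pach--Tomon theorem on monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pach and Tomon proved that if neither an $n$-vertex ordered graph nor its
complement has an induced monotone path on $k$ vertices, then it has a clique
or an independent set of size at least $n^{c}$, where $c>0$ depends only on
$k$. We give an elementary proof of about two pages that relies on no outside
result. In particular, it needs neither R\"odl's theorem nor any form of the
comb lemma. A small refinement shows that the best exponent is $k^{-1+o(1)}$.
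\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a finite graph with a linear order $<$ on its
vertices. A \emph{monotone path} is a sequence $v_1<\dots<v_r$, where
$r\ge1$, in which consecutive vertices are adjacent. It is \emph{induced} if
no other pair of its vertices is adjacent. Call an ordered graph
\emph{$P_k$-free} if it has no induced monotone path on $k$ vertices. We write
$\alpha$ and $\omega$ for the independence and clique numbers, and
$\overline G$ for the complement of $G$ with the same order. Logarithms are
to base $2$.

We prove the main theorem of Pach and Tomon \cite{PT} in the following
explicit form.

\begin{theorem}\label{main}
Let $k\ge3$ and $C=12k^2\log(2k)$. If $G$ is an ordered graph on $n\ge1$
vertices and both $G$ and $\overline G$ are $P_k$-free, then
\[
 n\le\bigl(\alpha(G)\,\omega(G)\bigr)^{C}.
\]
In particular, $G$ has a clique or an independent set of size at least
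$n^{1/(2C)}$.
\end{theorem}

For $k\le 2$, a $P_k$-free graph is also $P_3$-free, so all $k$ are covered.

\paragraph{Previous proofs.}
The unordered analogue is due to Bousquet, Lagoutte and Thomass\'e \cite{BLT}.
They find two sets of linear size with all or no edges between them. By a
construction of Fox \cite{Fox}, the main step of their argument fails for
ordered graphs. I know of two proofs of the ordered theorem.

Pach and Tomon \cite{PT} reduce to sparse graphs by the theorems of R\"odl
\cite{R} and of R\"odl and Winkler \cite{RW}. They then grow a path, applying
at each step a bipartite embedding lemma of Tomon \cite{T}. That lemma is
proved by two nested algorithms, with dyadic degree classes and random
sampling. Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS} later gave a
shorter proof of a stronger form of it, known as the comb lemma.

Nguyen, Scott and Seymour \cite[Theorem 7.1]{NSS} obtain the theorem from a
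much more general result. They start from a sparse or dense set given by a
R\"odl-type theorem and make it successively sparser or denser. This takes
place inside an induction on the forbidden graphs, whose hypothesis must be
strengthened to allow a few induced copies.

The Erd\H os--Hajnal conjecture was recently proved for all unordered paths
\cite{HZZ,N}. That result does not contain Theorem~\ref{main}, since the
graphs in Theorem~\ref{main} may have arbitrarily long induced paths that are
not monotone.

\paragraph{What is new.}
The contribution is the proof, which makes two simplifications.
\begin{enumerate}
\item The embedding lemma, or comb lemma, is replaced by one observation.
If every vertex of $X$ lies on a monotone path from $u$ to $v$, then every
neighbour of $X$ can be reached from $u$ or can reach $v$ by a monotone path.
The induction hypothesis, used once in each direction, supplies such a set $X$
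(Claim~\ref{rooted}).
\item We never pass to a sparse induced subgraph. The path is grown through
$k$ consecutive sets, and only the edges \emph{between} these sets need to be
sparse. A greedy argument finds such sets, so the theorems of R\"odl and of
R\"odl and Winkler are not needed.
\end{enumerate}
The other ideas are known, and we prove everything we use.
Lemma~\ref{pair} is the greedy embedding argument of Erd\H os and Hajnal
\cite{EH}. Claim~\ref{anti} is Tomon's quasi-Erd\H os--Hajnal principle
\cite{T}, in the minimal-counterexample form of \cite{CSSS}. The last step is
a version of Gy\'arf\'as's path argument \cite{Gy}, with monotone reachability
in place of connectivity as in \cite{PT}. The induction over scales in
Claim~\ref{rooted} is in the spirit of \cite{NSS}; for related results on
partial orders see \cite{FP,T}.

Sections~\ref{sec:greedy} and~\ref{sec:proof} contain the whole proof.
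Section~\ref{sec:exp} is a supplement that determines the best exponent up to
a factor $O(\log^3k)$. As far as I know, this is also new.

\section{A greedy lemma}\label{sec:greedy}

Fix $k\ge3$. For sets of vertices, $A<B$ means that $a<b$ for all $a\in A$
and $b\in B$.

\begin{lemma}\label{pair}
Let $h\ge2$ and $s\ge1$ be integers, and let $G$ be $P_k$-free with at least
$(2h)^ks$ vertices. Then there are sets $A<B$, each of size at least $s$, such
that in one of $G,\overline G$, every vertex of $A$ has at most $|B|/h$
neighbours in $B$.
\end{lemma}

\begin{proof}
Suppose not. Then for any sets $X<Y<Z$, each of size at least $2s$, some
vertex of $X$ has more than $|Y|/h$ neighbours in $Y$ and more than $|Z|/h$
non-neighbours in $Z$. Indeed, fewer than $s$ vertices of $X$ fail each of the
two conditions.

We choose sets $X_i<Y_i<Z_i$, each of size $(2h)^{k-i}s$, for $i=1,\dots,k$.
The first triple is arbitrary. Given the $i$th triple with $i<k$, take
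$v_i\in X_i$ as above. Choose $X_{i+1}$ among its neighbours in $Y_i$, and
$Y_{i+1}<Z_{i+1}$ among its non-neighbours in $Z_i$. Finally take any
$v_k\in X_k$. Since $v_{i+1}\in X_{i+1}$ and
$v_{i+2},\dots,v_k\in Y_{i+1}\cup Z_{i+1}$, the sequence $v_1,\dots,v_k$ is an
induced monotone path, a contradiction.
\end{proof}

Call $B_1<\dots<B_r$ a \emph{sparse sequence} if, whenever $i<j$, every vertex
of $B_i$ has at most $|B_j|/k$ neighbours in $B_j$. Put $L=(2k)^{2k^2}$, so
that $C=6\log L\ge108$.

\begin{lemma}\label{seq}
If $G$ is $P_k$-free with $n\ge L$ vertices, then $G$ or $\overline G$ has a
sparse sequence of $k$ sets, each of size at least $2kn/L$.
\end{lemma}

\begin{proof}
Let $K=(2k)^k$ and $s=2k\lceil n/L\rceil$. Then $K^{2k-1}s\le 4kn/K\le n$.
Put $A_0=V(G)$. For $i=1,\dots,2k-1$, apply Lemma~\ref{pair} with $h=k$ to
$G[A_{i-1}]$, obtaining sets $A_i<B_i$ of size at least $K^{2k-1-i}s$. Some
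$k$ of these applications select the same one of $G,\overline G$. Since
$B_j\subseteq A_i$ for $j>i$, the corresponding sets $B_i$, listed by
decreasing index, form a sparse sequence in that graph.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $G$ be a counterexample with the least number $n$ of vertices. Then
$n\ge2$, so $\alpha(G)\omega(G)\ge2$ and $n>2^C\ge L$. The complement of $G$
is also a smallest counterexample. By Lemma~\ref{seq} we may therefore assume
that $G$ has a sparse sequence $B_1<\dots<B_k$ with all $|B_i|\ge2kn/L$.

Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.

\begin{claim}\label{anti}
Among any $t\ge2$ pairwise anticomplete sets, one has size less than $n/t^C$.
\end{claim}

\begin{proof}
We may assume that the sets are nonempty. Their independence numbers sum to at
most $\alpha(G)$, so one of them, say $X$, has $\alpha(G[X])\le\alpha(G)/t$.
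By minimality, $|X|\le(\alpha(G)\omega(G)/t)^C<n/t^C$.
\end{proof}

Call a nonempty set $R$ \emph{left-rooted} if its first vertex is joined to
each of its vertices by a monotone path in $G[R]$. Define \emph{right-rooted}
in the same way using the last vertex.

\begin{claim}\label{rooted}
For every integer $t\ge2$, every set $S$ of size at least $n/t$ contains a
left-rooted set and a right-rooted set, each of size at least $n/t^6$.
\end{claim}

\begin{proof}
We use downward induction on $t$. For $t\ge n$ a single vertex suffices. Let
$t<n$, assume the claim for all larger integers, and put $d=n/t^6$. The two
assertions are symmetric under reversing the order, so suppose that $S$ has no
left-rooted subset of size at least $d$.

For $v\in S$, let $U(v)$ be the set of vertices $w\ge v$ joined to $v$ by a
monotone path in $G[S]$, and let $D(v)$ be the set of such vertices $w\le v$.
Each $U(v)$ is left-rooted, so $|U(v)|<d$. As
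$\sum_{v}|D(v)|=\sum_{v}|U(v)|<d|S|$, the set
\[
 T=\{v\in S:|D(v)|<2d\}
\]
has size at least $|S|/2\ge n/(2t)$.

As long as $|T|\ge n/t^3$, we can perform the following step. By induction,
$T$ contains a left-rooted set of size at least $n/t^{18}$; let $u$ be its
first vertex. By induction again, this set contains a right-rooted set $X$ of
size at least $n/t^{108}$; let $v$ be its last vertex. Then
\[
 X\subseteq U(u)\cap D(v).
\]
If $w\in S$ is adjacent to $x\in X$, then $w\in U(u)$ when $w>x$, and
$w\in D(v)$ when $w<x$. Record $X$, and delete $U(u)\cup D(v)$ from $T$. This
deletes fewer than $3d$ vertices, and what remains of $T$ is anticomplete
to $X$.

Since $n/(2t)-3dt\ge n/t^3$ for $t\ge2$, the step can be performed $t$ times.
This gives $t$ pairwise anticomplete sets of size at least
$n/t^{108}\ge n/t^C$, contrary to Claim~\ref{anti}.
\end{proof}

Put $m=n/L^6=n/2^C$. For $i=1,\dots,k$ we construct, inside
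$B_1\cup\dots\cup B_i$, an induced monotone path $v_1,\dots,v_i$ and a
left-rooted set $R_i$ with first vertex $v_i$, such that
\[
 |R_i|\ge m
 \qquad\text{and}\qquad
 \{v_1,\dots,v_{i-1}\}\text{ is anticomplete to }R_i\setminus\{v_i\}.
\]
For $i=1$, apply Claim~\ref{rooted} with $t=L$ to $B_1$.

Suppose that this has been done for some $i<k$. As the sequence is sparse, at
least $(1-i/k)|B_{i+1}|\ge2n/L$ vertices of $B_{i+1}$ are adjacent to none of
$v_1,\dots,v_i$. By Claim~\ref{anti} with $t=2$, fewer than $m\le n/L$ of them
have no neighbour in $R_i$. By Claim~\ref{rooted} with $t=L$, the others
contain a left-rooted set $R$ of size at least $m$.

The first vertex $r$ of $R$ has a neighbour in $R_i$, and $R_i<R$. Hence
$G[R_i\cup\{r\}]$ has a monotone path from $v_i$ to $r$. Let $Q$ be a shortest
such path, let $v_{i+1}$ be its second vertex, and put
\[
 R_{i+1}=\bigl(V(Q)\setminus\{v_i\}\bigr)\cup R.
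\]
This set is left-rooted, has first vertex $v_{i+1}$, and has size at least
$m$. It lies in $(R_i\setminus\{v_i\})\cup R$, so it contains no neighbour of
$v_1,\dots,v_{i-1}$. The only neighbour of $v_i$ in it is $v_{i+1}$, because
$Q$ is shortest and $v_i$ has no neighbour in $R$. So $v_1,\dots,v_{i+1}$ and
$R_{i+1}$ are as required.

At $i=k$ we have an induced monotone path on $k$ vertices in $G$. This
contradiction proves Theorem~\ref{main}. \qed

\section{Supplement: the best exponent}\label{sec:exp}

Let $c(k)$ be the supremum of all $c$ such that
$\max(\alpha(G),\omega(G))\ge|V(G)|^c$ whenever $G$ and $\overline G$ are
$P_k$-free.

\begin{proposition}
As $k\to\infty$, we have $c(k)=\Omega\bigl(1/(k\log^2k)\bigr)$ and
$c(k)=O\bigl((\log k)/k\bigr)$.
\end{proposition}

\begin{proof}
\emph{Lower bound.} Section~\ref{sec:proof} works with $C=6\log L$ for any
integer $L\ge2^{18}$ for which Lemma~\ref{seq} holds. Put
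$\ell=\lceil\log k\rceil$ and $M=2(4k^2)^k$. We show that Lemma~\ref{seq}
holds for $L=M^{2\ell+1}$, which gives $C=O(k\log^2k)$. The method is a
doubling argument like that of Fox and Sudakov \cite{FS}.

Let $G$ be $P_k$-free with $n\ge L$ vertices, and put $s=2k\lceil n/L\rceil$.
We claim that for $0\le a,b\le\ell$, every set $S$ with $|S|\ge M^{a+b}s$
contains a sparse sequence of $2^a$ sets in $G$ or of $2^b$ sets in
$\overline G$, with all sets of size at least $s$. Since
$M^{2\ell}s\le4kn/M\le n$, the case $a=b=\ell$ is what we need.

We use induction on $a+b$. If $a=0$ or $b=0$, take the single set $S$.
Otherwise apply Lemma~\ref{pair} with $h=2k^2$ to $G[S]$ with its order
reversed. We get sets $A<B$ of size at least $2M^{a+b-1}s$ such that, say in
$G$, every vertex of $B$ has at most $|A|/(2k^2)$ neighbours in $A$. (The case
of $\overline G$ is symmetric.) Apply the induction hypothesis for $(a-1,b)$
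to $B$. Unless we are done, it gives a sparse sequence in $G$ of $2^{a-1}<k$
sets. For each of these sets $W$, counting edges shows that at most $|A|/(2k)$
vertices of $A$ have more than $|W|/k$ neighbours in $W$. Delete all such
vertices. At least half of $A$ remains, and we apply the hypothesis for
$(a-1,b)$ to it. Unless we are done, this gives a second sparse sequence of
$2^{a-1}$ sets in $G$, and the two together form the required sequence.

\emph{Upper bound.} This is a standard construction. Let $k\ge4$ and
$N=\lfloor2^{(k-1)/2}\rfloor$. In a uniformly random graph on
$\{1,\dots,N\}$, the expected number of $k$-sets that induce a clique, an
independent set, a monotone path or the complement of one is at most
$4\binom Nk2^{-\binom k2}\le4/k!<1$. Fix a graph $F$ with no such $k$-set.

Order $\{1,\dots,N\}^r$ lexicographically, and join two words if their entries
at the first position where they differ are adjacent in $F$. The resulting
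graph $F_r$ has $\alpha(F_r)=\alpha(F)^r<k^r$ and
$\omega(F_r)=\omega(F)^r<k^r$. Suppose that $k$ words form an induced monotone
path in $F_r$ or $\overline{F_r}$. Partition them by their entry at the first
position where they do not all agree. Each vertex outside a part is adjacent
to all or none of that part. In a path on $k\ge4$ vertices, the only nonempty
proper subsets with this property are singletons. So the $k$ entries are
distinct and form an induced monotone path in $F$ or $\overline F$, a
contradiction. Thus $F_r$ and $\overline{F_r}$ are $P_k$-free for all $r\ge1$,
and $c(k)\le\log k/\log N=O((\log k)/k)$.
\end{proof}

\end{document}
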